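# Heat Traces and Directional Potentials in Rectangular Domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eskin and Ralston proved that the spectrum of $-\Delta+q$ on a box, with Dirichlet or Neumann conditions on its sides, determines the spectra of a family of one-dimensional operators built from the Fourier series of $q$. Their hypotheses are that the squared side lengths are rationally independent and that $q$ extends by reflection to a real-analytic function. We give a short proof of this theorem, in every dimension and for every choice of these boundary conditions, and deduce their corollary that continuous isospectral deformations are constant. The proof uses the Feynman–Kac formula, a Gaussian integration by parts and the Riemann–Lebesgue lemma. It needs neither the wave equation nor microlocal analysis.

## §1. Introduction

Let $R=[0,a_1]\times\cdots\times[0,a_n]$, and fix a Dirichlet or a Neumann condition on each of its $2n$ sides. For a real potential $q$, let $\mu_1\le\mu_2\le\cdots$ be the eigenvalues of $H=-\Delta+q$ on $R$ with these conditions. The problem is to find out what the eigenvalues say about $q$. Spectra are always counted with multiplicity.

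Put $L=2a_1\mathbb Z\times\cdots\times2a_n\mathbb Z$, and let $Q$ be the extension of $q$ to $\mathbb R^n$ which is $L$-periodic and even in each variable. Its Fourier series is
$$Q(x)=\sum_{\xi\in L^*}c_\xi e^{2\pi i\xi\cdot x},\qquad L^*=\{\xi:\ \xi\cdot L\subset\mathbb Z\}.$$
Let $S=\{\delta:\ \delta\cdot L=\mathbb Z\}$ be the set of primitive vectors of $L^*$. Each $\delta\in S$ gives a *directional potential*
$$Q_\delta(\theta)=\sum_{k\in\mathbb Z}c_{k\delta}e^{2\pi ik\theta},$$
which is real, even and of period one. For the coordinate directions $\delta_j=\hat e_j/(2a_j)$, where $\hat e_1,\dots,\hat e_n$ is the standard basis, we write $q_j(x_j)=Q_{\delta_j}(x_j/(2a_j))$. A tilde marks the objects belonging to a second potential $\tilde q$.

**Theorem 1.1.** *Let $a_1^2,\dots,a_n^2$ be linearly independent over $\mathbb Q$, and let $Q$ and $\tilde Q$ be real-analytic on $\mathbb R^n$. If $-\Delta+q$ and $-\Delta+\tilde q$ are isospectral on $R$, then:*

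*a) For every $\delta\in S$, the operators $-|\delta|^2d^2/d\theta^2+Q_\delta$ and $-|\delta|^2d^2/d\theta^2+\tilde Q_\delta$ on $[0,1]$ have the same periodic spectrum and the same antiperiodic spectrum.*

*b) For every $j$, the operators $-d^2/dx_j^2+q_j$ and $-d^2/dx_j^2+\tilde q_j$ are isospectral on $[0,a_j]$, with the boundary conditions of the sides $x_j=0$ and $x_j=a_j$ of $R$.*

This contains the main theorem of Eskin and Ralston, both in its planar Dirichlet form [ER, Theorem 1.1] and in its general form [ER, Theorem 5.1]. Part a) includes the coordinate directions, which require a separate argument there [ER, Lemma 5.3]. We do not need the normalization $c_0=0$ made in [ER]. Their rigidity theorem [ER, Theorems 1.2 and 5.4] follows.

**Theorem 1.2.** *Let $a_1^2,\dots,a_n^2$ be linearly independent over $\mathbb Q$. Let $q^\tau$, $0\le\tau\le1$, be isospectral potentials with real-analytic extensions $Q^\tau$. If $\tau\mapsto q^\tau$ is continuous in $L^2(R)$, then it is constant.*

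The plan of the proof is that of [ER], and goes back to the work of Eskin, Ralston and Trubowitz on tori [ERT]. One writes a trace as a sum over $d\in L$, uses analyticity to show that each term is a spectral invariant, and sends $d$ to infinity. In [ER] the second step is carried out on the wave trace, with Hadamard's series and Hörmander's theorems on analytic wave front sets. The third step relies on the long-distance heat kernel estimate [ERT, Theorem 5.1] and on repeated reductions of the dimension.

We replace both steps by elementary arguments. In §2 the terms of the heat trace are written as expectations, which have the same form for the interior of $R$, its sides, its edges and its vertices. In §3 we sum a power series to show that each expectation is a Gaussian average of an analytic function of one variable. A nonzero combination of them therefore cannot be exponentially small as $t\downarrow0$, and this separates the terms. In §4 a single application of the Riemann–Lebesgue lemma leads from dimension $n$ to dimension one and proves Theorem 1.1. Theorem 1.2 is proved in §5. The results of [ER, §§6–7] on smooth potentials are independent of these theorems, and we do not treat them.

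Several ingredients come from earlier work. The reflection identity (6) is in [ER], where it is obtained from telescoping sums. The idea of distinguishing interior and boundary terms by the parity of powers is in the proof of [ER, Lemma 5.3]. Wiener integrals have long been used for heat traces of periodic potentials; see Sunada [Su], Molchanov–Novitskii [MN] and the lectures [N]. The closest precedent for §3 is Hargé's proof [H] that the small-time expansion of the heat kernel is Borel summable. For periodic potentials he assumes $\sum|c_\xi|e^{\varepsilon|\xi|^2}<\infty$. Lemma 3.2 starts from the same perturbation series in Fourier variables, but it assumes only analyticity and includes the reflected terms.

## §2. Reflections and the Heat Trace

Let $G(t,x,y)$ be the heat kernel of $-\Delta+Q$ on $\mathbb R^n$. Let $b=(b_1,\dots,b_n)$ be a standard Brownian bridge on $[0,1]$. Its components are independent centered Gaussian processes with continuous paths, and $b_j(s)$ has variance $s(1-s)$. For bounded continuous $Q$, the Feynman–Kac formula [Si, §6] reads
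$$G(t,x,y)=\frac{e^{-|x-y|^2/4t}}{(4\pi t)^{n/2}}\ \mathbb E\exp\Big(-t\int_0^1Q\big(x+s(y-x)+\sqrt{2t}\,b(s)\big)\,ds\Big).\tag{1}$$
The Gaussian bound on $G$ which follows from (1) justifies all rearrangements of sums and integrals in this section.

Assign signs $\alpha_j$ and $\beta_j$ to the sides $x_j=0$ and $x_j=a_j$, taking $-1$ for a Dirichlet side and $+1$ for a Neumann side. The reflections in the sides generate a group $W=W_1\times\cdots\times W_n$, where $W_j$ consists of the maps $x_j\mapsto2ma_j\pm x_j$, $m\in\mathbb Z$. Let $\chi:W\to\{\pm1\}$ be the character which takes the reflection in each side to the sign of that side. On $W_j$ it is given by
$$\chi(x_j\mapsto2ma_j+x_j)=(\alpha_j\beta_j)^m,\qquad \chi(x_j\mapsto2ma_j-x_j)=\alpha_j(\alpha_j\beta_j)^m.$$
We identify $d\in L$ with translation by $d$. Since $Q$ is $W$-invariant, $G(t,gx,gy)=G(t,x,y)$ for $g\in W$.

A *face* of $R$ is a product $\Gamma=\Gamma_1\times\cdots\times\Gamma_n$ in which each $\Gamma_j$ is $[0,a_j]$, $\{0\}$ or $\{a_j\}$. In particular $R$ itself is a face. We call $\Gamma$ *parallel* to $d$, and write $\Gamma\parallel d$, if $d_j=0$ whenever $\Gamma_j$ is a point. To each face we attach a weight $w_\Gamma(t)=w_1\cdots w_n$, a random point $X$ and a random path $Y$, as follows.

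| $\Gamma_j$ | $w_j$ | $X_j$ | $Y_j(s)$ |
|---|---|---|---|
| $[0,a_j]$ | $a_j/\sqrt{4\pi t}$ | uniform on $[-a_j,a_j]$ | $b_j(s)$ |
| $\{0\}$ | $\alpha_j/4$ | $0$ | $b_j(s)+(\frac12-s)Z_j$ |
| $\{a_j\}$ | $\beta_j/4$ | $a_j$ | $b_j(s)+(\frac12-s)Z_j$ |

Here the $Z_j$ are standard normal variables, and all the $X_j$, $b_j$, $Z_j$ are independent. Thus $Y$ is a continuous centered Gaussian process, independent of $X$. Since $s(1-s)+(\frac12-s)^2=\frac14$, we have
$$\operatorname{Var}\big(\xi\cdot Y(s)\big)\le|\xi|^2/4.\tag{2}$$
Define
$$F_{\Gamma,d}(t)=\mathbb E\exp\Big(-t\int_0^1Q\big(X+sd+\sqrt{2t}\,Y(s)\big)\,ds\Big).\tag{3}$$

**Proposition 2.1.** *For $t>0$,*
$$\sum_{l}e^{-t\mu_l}=\sum_{d\in L}\chi(d)\,e^{-|d|^2/4t}\,I_d(t),\qquad\text{where}\quad I_d(t)=\sum_{\Gamma\parallel d}w_\Gamma(t)F_{\Gamma,d}(t).\tag{4}$$
*Neither $\chi(d)$ nor $I_d$ changes when a component of $d$ changes sign.*

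For example, take the Dirichlet problem in a planar rectangle. Then $I_d=a_1a_2(4\pi t)^{-1}F_{R,d}$ when $d_1d_2\ne0$. When $d\neq 0$ lies on an axis, the two sides parallel to it also contribute. When $d=0$, all nine faces contribute.

*Proof.* Extend an eigenfunction $u$ of $H$, with eigenvalue $\mu$, by $u(gx)=\chi(g)u(x)$. This is odd reflection across Dirichlet sides and even reflection across Neumann sides, so it gives a weak solution of $(-\Delta+Q)u=\mu u$ on $\mathbb R^n$. The solution is $2L$-periodic, hence bounded by elliptic regularity. Therefore
$$e^{-t\mu}u(x)=\int_{\mathbb R^n}G(t,x,y)u(y)\,dy=\int_R\sum_{g\in W}\chi(g)G(t,x,gy)\,u(y)\,dy.$$
So the sum over $W$ is a continuous kernel for $e^{-tH}$, and the trace is its integral over the diagonal. Its restriction to the diagonal is $W$-invariant. With $R_0=\prod[-a_j,a_j]$ we obtain
$$\sum_le^{-t\mu_l}=2^{-n}\sum_{g\in W}\chi(g)\int_{R_0}G(t,x,gx)\,dx.\tag{5}$$

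We evaluate (5) one coordinate at a time. Let $\phi(x_j,y_j)$ denote $G$ with all its other arguments fixed, and drop the index $j$. Then $\phi(x+2a,y+2a)=\phi(x,y)$. The substitution $x=ma+v$ turns $\phi(x,2ma-x)$ into $\phi(v,-v)$ for even $m$ and into $\phi(a+v,a-v)$ for odd $m$. For either parity, the intervals $[-a,a]-ma$ tile the line. Hence
$$\begin{aligned}\frac12\sum_{g\in W_j}\chi(g)\int_{-a}^a\phi(x,gx)\,dx={}&\frac12\sum_m(\alpha\beta)^m\int_{-a}^a\phi(x,x+2ma)\,dx\\&+\frac\alpha2\int_{\mathbb R}\phi(v,-v)\,dv+\frac\beta2\int_{\mathbb R}\phi(a+v,a-v)\,dv.\end{aligned}\tag{6}$$
Applying (6) in each coordinate writes (5) as a sum over the pairs $\Gamma\parallel d$.

Now insert (1). In a coordinate of the first kind, with $d_j=2ma$, we get $(\alpha\beta)^m e^{-d_j^2/4t}\,a/\sqrt{4\pi t}$ times an average over $x\in[-a,a]$. In a coordinate of the second or third kind, the path in (1) is $p+(1-2s)v+\sqrt{2t}\,b_j(s)$, with $p=0$ or $p=a$. The variable $v$ is integrated against $\alpha$ or $\beta$ times the measure
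$$\tfrac12(4\pi t)^{-1/2}e^{-v^2/t}\,dv.$$
This measure is one quarter of the law of $\sqrt{t/2}\,Z_j$. These are the three rows of the table, and (4) follows.

Finally, if $d_j\ne0$ and $\Gamma\parallel d$, then $(X_j,Y_j)$ has the same law as $(-X_j,-Y_j)$. As $Q$ is even in $x_j$, the function $F_{\Gamma,d}$ is even in $d_j$. The same holds for $\chi(d)$ by its formula. ∎

## §3. Analyticity and the Separation of Terms

Let $Z$ be a standard normal variable. Let $\mathcal A$ be the vector space of functions
$$F(t)=\mathbb E f(\sqrt t\,Z),\qquad t>0,$$
where $f:\mathbb R\to\mathbb C$ is even and real-analytic, and $|f(r)|\le Ce^{C|r|}$ for some $C$. If $f$ has these three properties, so does
$$Tf(r)=r\int_0^rf(r')\,dr'.$$
Integration by parts against the Gaussian density gives
$$t\,\mathbb Ef(\sqrt t\,Z)=\mathbb E\,(Tf)(\sqrt t\,Z).\tag{7}$$
In particular, $\mathcal A$ is closed under multiplication by $t$.

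**Lemma 3.1.** *If $\Phi,\Psi\in\mathcal A$ and $\Phi(t)+t^{1/2}\Psi(t)=O(t^N)$ as $t\downarrow0$ for every $N$, then $\Phi\equiv\Psi\equiv0$.*

*Proof.* Let $F(t)=\mathbb Ef(\sqrt t\,Z)$ be a nonzero element of $\mathcal A$. Since $f$ is even, analytic and not identically zero, $f(r)=r^{2k}h(r)$ for some integer $k\ge0$, where $h$ is continuous, of at most exponential growth, and $h(0)\ne0$. By dominated convergence,
$$t^{-k}F(t)\to h(0)\,\mathbb EZ^{2k}\ne0\qquad(t\downarrow0).$$
So a nonzero $\Phi$ has a leading term of integer order in $t$, and a nonzero $t^{1/2}\Psi$ has a leading term of non-integer order. These cannot cancel. ∎

The next lemma is the only place where the analyticity of $Q$ is needed.

**Lemma 3.2.** *If $Q$ is real-analytic, then $F_{\Gamma,d}\in\mathcal A$ for all $\Gamma$ and $d$.*

*Proof.* The Fourier coefficients of $Q$ decay exponentially, so there is $\rho>0$ with
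$$K=\sum_\xi|c_\xi|e^{2\pi\rho|\xi|}<\infty.$$
Expanding the exponential in (3) gives
$$F_{\Gamma,d}(t)=\sum_{k\ge0}\frac{(-t)^k}{k!}M_k(t),\qquad M_k(t)=\mathbb E\Big[\Big(\int_0^1Q\big(X+sd+\sqrt{2t}\,Y(s)\big)\,ds\Big)^k\Big].\tag{8}$$
For $\xi_1,\dots,\xi_k\in L^*$ and $s_1,\dots,s_k\in[0,1]$, let $\sigma$ be the standard deviation of the centered Gaussian variable $2\pi\sqrt2\sum_l\xi_l\cdot Y(s_l)$. Then
$$\mathbb E\exp\Big(2\pi i\sqrt{2t}\sum_l\xi_l\cdot Y(s_l)\Big)=\mathbb E\cos(\sigma\sqrt t\,Z).$$
Insert the Fourier series of $Q$ in $M_k$ and use the independence of $X$ and $Y$. The result is $M_k(t)=\mathbb Ef_k(\sqrt t\,Z)$, where $f_0=1$ and
$$f_k(r)=\sum_{\xi_1,\dots,\xi_k}c_{\xi_1}\cdots c_{\xi_k}\int_{[0,1]^k}\mathbb E\big[e^{2\pi i\sum_l\xi_l\cdot(X+s_ld)}\big]\cos(\sigma r)\,ds_1\cdots ds_k.$$

By (2) and the triangle inequality, $\sigma\le2\pi\sum_l|\xi_l|$. Hence $|\cos(\sigma r)|\le\prod_le^{2\pi\rho|\xi_l|}$ in the strip $|\operatorname{Im}r|<\rho$. It follows that $f_k$ is even and holomorphic in this strip, with $|f_k|\le K^k$.

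Integrating $k$ times along the segment from $0$ to $r$, we find in the same strip
$$\frac{|T^kf_k(r)|}{k!}\le\frac{K^k|r|^{2k}}{k!\cdot1\cdot3\cdots(2k-1)}=\frac{(2K)^k|r|^{2k}}{(2k)!}.$$
So the series $f=\sum_k(-1)^kT^kf_k/k!$ converges locally uniformly to an even holomorphic function, and it is dominated by $\cosh(\sqrt{2K}\,|r|)$. By (7), (8) and dominated convergence, $F_{\Gamma,d}(t)=\mathbb Ef(\sqrt t\,Z)$. ∎

**Proposition 3.3.** *Under the hypotheses of Theorem 1.1, $I_d=\tilde I_d$ for all $d\in L$. If $d$ has at most one zero component, then also $F_{R,d}=\tilde F_{R,d}$.*

*Proof.* Put $D_d=t^{n/2}(I_d-\tilde I_d)$. By (4),
$$\sum_{d\in L}\chi(d)e^{-|d|^2/4t}D_d(t)=0.\tag{9}$$
If $\Gamma$ has codimension $k$, then $t^{n/2}w_\Gamma(t)$ is a nonzero constant times $t^{k/2}$. Since $0<F_{\Gamma,d}\le e^{t\|Q\|_\infty}$, the functions $D_d$ are bounded on $0<t\le1$ uniformly in $d$. By Lemma 3.2 and (7),
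$$D_d=\Phi_d+t^{1/2}\Psi_d,\qquad\Phi_d,\Psi_d\in\mathcal A,$$
where the two terms collect the faces of even and of odd codimension.

Suppose that some $D_d$ is not identically zero, and take such a $d$ of least length. Because the $a_j^2$ are rationally independent, the lattice vectors of this length differ from $d$ only in the signs of their components. They all make the same contribution to (9). Hence, for $0<t\le1$ and some $\eta>0$,
$$|D_d(t)|\le C\sum_{d'\in L,\ |d'|>|d|}e^{-(|d'|^2-|d|^2)/4t}=O(e^{-\eta/t}).$$
Lemma 3.1 now gives $D_d\equiv0$, a contradiction.

Thus every $D_d$ vanishes, and by Lemma 3.1 so does every $\Phi_d$. If $d$ has at most one zero component, the only face of even codimension parallel to $d$ is $R$. Then $\Phi_d$ is a nonzero multiple of $F_{R,d}-\tilde F_{R,d}$. ∎

Since $F_{R,d}(t)=1-c_0t+O(t^2)$, it follows that $c_0=\tilde c_0$. So Theorem 1.1 is unaffected if one first subtracts the means, as in [ER].

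## §4. Long Lattice Vectors

Fix $\delta\in S$ and $m\in\mathbb Z$. The map $d\mapsto\delta\cdot d$ takes $L$ onto $\mathbb Z$. Choose $v_0\in L$ with $\delta\cdot v_0=m$, and a basis $v_1,\dots,v_{n-1}$ of the kernel of this map. For $N\in\mathbb N$ put
$$d(N)=v_0+Nv_1+N^2v_2+\cdots+N^{n-1}v_{n-1}.$$
A vector of $L^*$ orthogonal to $v_1,\dots,v_{n-1}$ is a multiple of $\delta$, and an integer multiple because $\delta$ is primitive. For every other $\xi\in L^*$, the polynomial $\xi\cdot d(N)$ is not constant. Thus
$$\delta\cdot d(N)=m,\qquad|\xi\cdot d(N)|\to\infty\quad\text{for }\xi\in L^*\setminus\mathbb Z\delta.\tag{10}$$
Taking $\xi=\delta_j$, we see that the $j$-th component of $d(N)$ is nonzero for large $N$ unless $\delta=\pm\delta_j$. In particular, $d(N)$ eventually has at most one zero component.

**Lemma 4.1.** *For every face $\Gamma$ and every $t>0$,*
$$\lim_{N\to\infty}F_{\Gamma,d(N)}(t)=\mathbb E\exp\Big(-t\int_0^1Q_\delta\big(\delta\cdot X+ms+\sqrt{2t}\,\delta\cdot Y(s)\big)\,ds\Big).\tag{11}$$

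*Proof.* For any continuous path $\gamma:[0,1]\to\mathbb R^n$,
$$\int_0^1Q\big(\gamma(s)+s\,d(N)\big)\,ds=\sum_\xi c_\xi\int_0^1e^{2\pi i\xi\cdot\gamma(s)}\,e^{2\pi is\,\xi\cdot d(N)}\,ds.$$
By (10) and the Riemann–Lebesgue lemma, each term with $\xi\notin\mathbb Z\delta$ tends to zero. The other terms do not depend on $N$. Since $\sum|c_\xi|<\infty$, the sum tends to $\int_0^1Q_\delta(\delta\cdot\gamma(s)+ms)\,ds$. Take $\gamma=X+\sqrt{2t}\,Y$ and apply bounded convergence in (3). ∎

**Proof of Theorem 1.1.** a) Take $\Gamma=R$, and call the limit in (11) $P_m(t)$. By Proposition 3.3, $P_m=\tilde P_m$ for every $m$.

For this face, $\delta\cdot X$ is uniformly distributed modulo $1$, and $\delta\cdot Y$ is $|\delta|$ times a one-dimensional Brownian bridge. Let $G_\delta$ be the heat kernel of $-|\delta|^2d^2/d\theta^2+Q_\delta$ on the line. Formula (1) in dimension one, with time $|\delta|^2t$ and potential $|\delta|^{-2}Q_\delta$, gives
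$$\int_0^1G_\delta(t,\theta,\theta+m)\,d\theta=\frac{e^{-m^2/(4|\delta|^2t)}}{\sqrt{4\pi|\delta|^2t}}\,P_m(t).$$
The sum over $m$ is the periodic heat trace on $[0,1]$, and the sum with signs $(-1)^m$ is the antiperiodic heat trace. Both traces therefore agree for $Q_\delta$ and $\tilde Q_\delta$ for all $t>0$, and so do the spectra.

b) Take $\delta=\delta_j$. For large $N$, the $j$-th component of $d(N)$ is $2ma_j$ and the others are nonzero. So $\Gamma\parallel d(N)$ exactly when $\Gamma_l=[0,a_l]$ for $l\ne j$ and $\Gamma_j$ is a face of $[0,a_j]$ parallel to $2ma_j$. For such a face, the limit in (11) is
$$\mathbb E\exp\Big(-t\int_0^1q_j\big(X_j+2ma_js+\sqrt{2t}\,Y_j(s)\big)\,ds\Big).$$
This is the function (3) for the one-dimensional problem in b), with face $\Gamma_j$ and lattice vector $2ma_j$. Write $I^{(j)}_{2ma_j}$ for the coefficients in (4) for that problem. Multiplying by the weights and summing over the faces, we get
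$$\lim_{N\to\infty}I_{d(N)}(t)=I^{(j)}_{2ma_j}(t)\prod_{l\ne j}\frac{a_l}{\sqrt{4\pi t}}.$$
By Proposition 3.3, $I^{(j)}_{2ma_j}=\tilde I^{(j)}_{2ma_j}$ for every $m$. By (4) in dimension one, the two operators in b) have the same heat trace, hence the same spectrum. ∎

## §5. Isospectral Deformations

We use two classical facts about the Dirichlet eigenvalues $\nu_1(V)<\nu_2(V)<\cdots$ of $-d^2/d\theta^2+V$ on $[0,1]$, for real $V\in L^2[0,1]$; see [PT, Chapters 2 and 3]. First, each $\nu_k$ is simple and depends continuously on $V$. Second, two potentials which satisfy $V(1-\theta)=V(\theta)$ and have the same Dirichlet eigenvalues are equal. The second fact is due to Borg [B].

**Proof of Theorem 1.2.** Fix $\delta\in S$ and put $V^\tau=|\delta|^{-2}Q^\tau_\delta$. These potentials are symmetric about $\theta=1/2$. By Parseval's identity they depend continuously on $\tau$ in $L^2[0,1]$.

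Since the Dirichlet eigenvalues are simple, each Dirichlet eigenfunction satisfies $u(1-\theta)=\pm u(\theta)$. Then $u(1)=u(0)=0$ and $u'(1)=\mp u'(0)$, so $u$ is also a periodic or an antiperiodic eigenfunction. By Theorem 1.1 a), the continuous function $\tau\mapsto\nu_k(V^\tau)$ therefore takes its values in a fixed discrete set, and it is constant.

Borg's theorem now shows that $Q^\tau_\delta$ does not depend on $\tau$. Every vector of $L^*$ is an integer multiple of some $\delta\in S$, so no Fourier coefficient of $Q^\tau$ depends on $\tau$. ∎
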